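\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\GU}{\mathcal{G}^{(0)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Short proofs for fiberwise amenability]{Short proofs for fiberwise amenability of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coarse geometry, Fiberwise amenability, \'Etale groupoids}

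\begin{abstract}
We give a short, self-contained proof of the F\o lner--paradoxical dichotomy of Ma and Wu for minimal \'etale groupoids. It uses no metric, no local slices and no $\sigma$-compactness. F\o lner sets pass to nearby fibers because of an inequality between two continuous functions on the unit space, and a finite set is enlarged to a F\o lner set either by taking a neighborhood or by adding one maximal F\o lner set. We also reprove the other two main results of Ma and Wu. In particular, we obtain a coarse continuous length function directly as a sum of cutoff functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of von Neumann \cite{vN29} and F\o lner \cite{Fol55}, a discrete group either has almost invariant finite subsets or behaves paradoxically. Block and Weinberger \cite{BW92} carried this alternative over to metric spaces. A metric space need not be homogeneous, however, so its F\o lner sets may be confined to a small part of it.

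For \'etale groupoids, Ma and Wu \cite{MW26} accordingly distinguish two conditions, both different from topological amenability \cite{Ren80}. \emph{Fiberwise amenability} asks for F\o lner sets somewhere in the source fibers. \emph{Ubiquitous fiberwise amenability} asks for them uniformly close to every unit. The theory in \cite{MW26} culminates in a dichotomy for minimal groupoids with compact unit space: either every finite set can be enlarged in a controlled way to a F\o lner set, or every finite set has a controlled neighborhood containing many disjoint balls per point.

The purpose of this note is to prove this dichotomy directly. It is the combination of Theorems~\ref{thm:C} and~\ref{thm:D} below. We prove all four main theorems of \cite{MW26}, keeping their lettering. None of the four proofs uses another of the theorems, and only the first needs $\sigma$-compactness.

\begin{customthm}{A}[Theorem~\ref{thm:length}]\label{thm:A}
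Every $\sigma$-compact \'etale groupoid carries a coarse continuous length function, and any two such functions are coarsely equivalent.
\end{customthm}

In \cite[Theorem~4.11]{MW26} the length is an infimum over weighted factorizations, and its continuity is proved by locally inverting the $n$-fold multiplication maps. For compact unit spaces, Austad and B\"onicke \cite[Lemma~3.4]{AB26} treat the same kind of infimum by checking upper and lower semicontinuity. We take no infimum. Our function is a locally finite sum of cutoff functions, so it is continuous from the outset. The cutoffs come from an exhaustion in which each compact set contains the square of the previous one. Such exhaustions are a classical tool for locally compact groups; see \cite[Section~2]{Cor09} and \cite[Section~4.A]{CH16}.

\begin{customthm}{B}[Theorem~\ref{thm:measure}]\label{thm:B}
If a fiberwise amenable \'etale groupoid has compact unit space, then the unit space carries an invariant regular Borel probability measure.
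\end{customthm}

This is included for completeness. The proof is the usual averaging argument, as in \cite[Proposition~5.9]{MW26}, with a one-sided estimate in place of a symmetric difference.

\begin{customthm}{C}[Theorem~\ref{thm:minimal}]\label{thm:C}
For minimal \'etale groupoids, fiberwise amenability and ubiquitous fiberwise amenability are equivalent.
\end{customthm}

The plan of moving a F\o lner set to nearby fibers and then using minimality is due to Ma and Wu. They carry it out with Theorem~\ref{thm:A}, a local slice lemma, a comparison of metric boundaries across slices, and a recurrence lemma \cite[Lemmas~5.11--5.13]{MW26}. We need only Lemma~\ref{lem:open}, which applies Urysohn's lemma twice and compares two fiberwise sums. The closest earlier argument is that of Liu, Ma and Wu \cite[Proposition~3.2]{LMW26} for the stronger property of fiberwise supramenability. It already avoids length functions by thickening a finite set to a compact neighborhood, as we do, and then works with families of bisections and the Fell topology.

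\begin{customthm}{D}[Theorem~\ref{thm:dichotomy}]\label{thm:D}
Let $\CG$ be an \'etale groupoid whose unit space is compact.
\begin{enumerate}
\item Suppose $\CG$ is ubiquitously fiberwise amenable. Given a compact $K\subseteq\CG$ and $\eps>0$, one can choose a compact $L\subseteq\CG$ so that each finite $M\subseteq\CG$ admits a finite $F$ with
\[
M\subseteq F\subseteq LM\quad\text{and}\quad |KF|\le(1+\eps)|F|.
\]
\item Suppose $\CG$ is not fiberwise amenable. Given a compact $K\subseteq\CG$ and $n\in\N$, one can choose a compact $L\subseteq\CG$ so that, for each finite $M\subseteq\CG$, there are $n|M|$ distinct points $x$ for which the sets $Kx$ are pairwise disjoint and contained in $LM$.
\end{enumerate}
\end{customthm}

In part (1) we keep the opening observation of \cite[Proposition~3.8]{MW26}: if no small neighborhood of $M$ is F\o lner, then these neighborhoods grow exponentially. Ma and Wu go on to select a separated set, attach a F\o lner set to each of its points, and average the boundary ratios. Elek and Tim\'ar \cite[Proposition~4.1]{ET23} prove the version for graphs by means of F\o lner functions and a theorem converting these to sets. We replace these steps by the choice of one maximal F\o lner subset of $LM$. Part (2) is the argument of \cite[Proposition~3.9]{MW26}, written without a metric.

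Section~\ref{sec:prelim} fixes notation and records two elementary facts about counting in fibers. Section~\ref{sec:coarse} proves Theorem~\ref{thm:A}. Section~\ref{sec:fiberwise}, which does not depend on Section~\ref{sec:coarse}, proves Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} and deduces the dichotomy.

\section{Preliminaries}\label{sec:prelim}

In this section we set up notation; see \cite{Ren80,Sim17} for background. An \emph{\'etale groupoid} $\CG$ is a nonempty locally compact Hausdorff groupoid whose range and source maps $r,s$ are local homeomorphisms. The unit space $\GU$ is clopen, and each source fiber $\CG_u=s^{-1}(u)$ is closed and discrete. In particular, every subset of $\CG_u$ is closed in $\CG$. An \emph{open bisection} is an open set on which $r$ and $s$ are injective, and a \emph{bisection} is a subset of an open bisection. The open bisections cover $\CG$.

For $A,B\subseteq\CG$, let $AB$ be the set of products $xy$ with $x\in A$, $y\in B$ and $s(x)=r(y)$. It is compact when $A$ and $B$ are. We write $Ax$ for $A\{x\}$, so $Au=A\cap\CG_u$ for a unit $u$. Right multiplication by $x$ is a bijection from $\CG_{r(x)}$ onto $\CG_{s(x)}$.

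A set $\Omega\subseteq\GU$ is \emph{invariant} if $r(x)\in\Omega\Leftrightarrow s(x)\in\Omega$ for all $x\in\CG$. The groupoid is \emph{minimal} if $\varnothing$ and $\GU$ are the only closed invariant sets, or equivalently the only open ones.

\begin{defn}
A \emph{control set} is a set $K=K_0\cup\GU$ with $K_0\subseteq\CG$ compact. For such a set we put $N(K)=\sup_{u\in\GU}|Ku|$ and $K^0=\GU$.
\end{defn}

If $\GU$ is compact, the control sets are just the compact sets containing $\GU$. In general, products and inverses of control sets are control sets. A control set $K$ satisfies $A\subseteq KA$ for all $A$, and $KA$ is compact when $A$ is. Finitely many open bisections cover $K$, since $\GU$ is itself one. Hence $N(K)<\infty$, and
\begin{equation}\label{eq:count}
|KA|\le N(K)\,|A|\qquad\text{for every finite }A\subseteq\CG.
\end{equation}

The second fact is the familiar continuity of the counting Haar system.

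\begin{lem}\label{lem:haar}
For $f\in C_c(\CG)$, the sum $\lambda_u(f)=\sum_{x\in\CG_u}f(x)$ depends continuously on $u\in\GU$.
\end{lem}

\begin{proof}
By a partition of unity, we may assume that $\supp f$ lies in an open bisection $U$. Then $u\mapsto\lambda_u(f)$ equals $f\circ(s|_U)^{-1}$ on the open set $s(U)$ and vanishes outside its compact subset $s(\supp f)$.
\end{proof}

\section{Coarse geometry of \'etale groupoids}\label{sec:coarse}

In this section we prove Theorem~\ref{thm:A}. The idea is that a function which is subadditive up to a constant becomes subadditive once that constant is added. Resetting it to zero on the clopen set $\GU$ then preserves both subadditivity and continuity.

\begin{defn}[{\cite[Definitions~4.3 and~4.5]{MW26}}]
A \emph{length function} is a map $\ell\colon\CG\to[0,\infty)$ with $\ell^{-1}(0)=\GU$, $\ell(x^{-1})=\ell(x)$, and $\ell(xy)\le\ell(x)+\ell(y)$ for composable $x,y$. It is \emph{controlled} if it is bounded on compact sets. It is \emph{proper} if $\{\ell\le t\}\setminus\GU$ is precompact for all $t$. It is \emph{coarse} if it is both. Two length functions are \emph{coarsely equivalent} if each is bounded on every sublevel set of the other.
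\end{defn}

\begin{thm}\label{thm:length}
Every $\sigma$-compact \'etale groupoid $\CG$ has a coarse continuous length function. Any two coarse length functions on $\CG$ are coarsely equivalent.
\end{thm}

\begin{proof}
Write $\CG=\bigcup_{n\ge1}Q_n$ with $Q_n$ compact, and put $S_0=\varnothing$. By Urysohn's lemma, choose recursively $e_n\in C_c(\CG,[0,1])$ such that
\[
e_n=1\ \text{ on }\ Q_n\cup S_{n-1}\cup S_{n-1}S_{n-1},\qquad\text{where }S_n=\supp e_n.
\]
At each step, replacing $e_n(x)$ by $\max\{e_n(x),e_n(x^{-1})\}$ makes $e_n$ symmetric. The sets $S_n$ increase. Define
\[
h=\sum_{n\ge1}(1-e_n).
\]
The open sets $\{e_n>0\}$ cover $\CG$, and on the $n$-th of them all terms after the $n$-th vanish. So $h$ is finite, continuous and symmetric. Outside $S_n$ the first $n$ terms equal $1$, so $\{h<n\}\subseteq S_n$.

For composable $x,y$ and $n\ge1$ we have
\[
1-e_{n+1}(xy)\le(1-e_n(x))+(1-e_n(y)).
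\]
Indeed, the left side is $0$ if $x,y\in S_n$, and otherwise the right side is at least $1$. Summing over $n$ gives $h(xy)\le1+h(x)+h(y)$. Thus $1+h$ is subadditive.

Let $\ell=0$ on $\GU$ and $\ell=1+h$ elsewhere. If neither $x$ nor $y$ is a unit, then $\ell(xy)\le1+h(xy)\le\ell(x)+\ell(y)$. If one is a unit, subadditivity is trivial. So $\ell$ is a length function. It is continuous, hence controlled, because $\GU$ is clopen. It is proper because $\{h<n\}\subseteq S_n$.

Finally, a controlled length function is bounded on each sublevel set of a proper one, since such a set consists of units and a precompact set. This gives the second assertion.
\end{proof}

\section{Fiberwise amenability}\label{sec:fiberwise}

In this section $\CG$ is an arbitrary \'etale groupoid. We first recall the two amenability conditions and restate them in terms of control sets.

\begin{defn}[{\cite[Definitions~5.1, 5.3 and~5.4]{MW26}}]
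For $K,F\subseteq\CG$, let
\[
\partial_KF=(KF\setminus F)\cup\{x\in F:Kx\not\subseteq F\}.
\]
A nonempty finite set $F$ is \emph{$(K,\eps)$-F\o lner} if $|\partial_KF|\le\eps|F|$.
\begin{enumerate}
\item $\CG$ is \emph{fiberwise amenable} if $(K,\eps)$-F\o lner sets exist for all compact $K$ and all $\eps>0$.
\item $\CG$ is \emph{ubiquitously fiberwise amenable} if all compact $K$ and all $\eps>0$ admit a compact $L$ such that $Lu\cup\{u\}$ contains a $(K,\eps)$-F\o lner set for each $u\in\GU$.
\end{enumerate}
\end{defn}

For a control set $K$, call a finite set $F$ \emph{$(K,\eps)$-invariant} if
\[
|KF|<(1+\eps)|F|.
\]
Such a set is nonempty. If $F\subseteq\CG_{r(x)}$ is $(K,\eps)$-invariant, then so is its right translate $Fx\subseteq\CG_{s(x)}$, since $K(Fx)=(KF)x$.

\begin{lem}\label{lem:restate}
The groupoid $\CG$ is fiberwise amenable if and only if $(K,\eps)$-invariant sets exist for all control sets $K$ and all $\eps>0$. It is ubiquitously fiberwise amenable if and only if all such $K,\eps$ admit a control set $B$ such that $Bu$ contains a $(K,\eps)$-invariant set for each $u\in\GU$.
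\end{lem}

\begin{proof}
If $K=K_0\cup\GU$, then $KF\setminus F\subseteq\partial_{K_0}F\subseteq K^{-1}(KF\setminus F)$. By \eqref{eq:count},
\[
|KF|-|F|\le|\partial_{K_0}F|\le N(K^{-1})\,(|KF|-|F|).
\]
So the two notions of almost invariance agree up to rescaling $\eps$. Also $Lu\cup\{u\}=(L\cup\GU)u$.
\end{proof}

A Borel measure $\mu$ on $\GU$ is \emph{invariant} if $\mu(s(T))=\mu(r(T))$ for all Borel bisections $T$.

\begin{thm}\label{thm:measure}
If $\CG$ is fiberwise amenable and $\GU$ is compact, then $\GU$ carries an invariant regular Borel probability measure.
\end{thm}

\begin{proof}
For each control set $K$ and $\eps>0$, choose a $(K,\eps)$-invariant set $F$ and put $\mu_{K,\eps}=|F|^{-1}\sum_{x\in F}\delta_{r(x)}$. Let $\mu$ be a weak$^*$ cluster point of this net as $K$ increases and $\eps$ decreases.

Fix an open bisection $U$, with associated homeomorphism $\theta\colon s(U)\to r(U)$, and let $0\le\varphi\in C_c(r(U))$. Extend $\varphi$ and $\varphi\circ\theta$ by zero. Suppose $K$ contains the compact set $S=U\cap r^{-1}(\supp\varphi)$. Left multiplication by $S$ maps $\{x\in F:r(x)\in s(S)\}$ injectively into $KF$, so
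\[
\sum_{x\in F}(\varphi\circ\theta)(r(x))\le\sum_{z\in KF}\varphi(r(z))\le\sum_{z\in F}\varphi(r(z))+\eps|F|\,\|\varphi\|_\infty.
\]
Hence $\mu(\varphi\circ\theta)\le\mu(\varphi)$. The same argument for $U^{-1}$ gives the reverse inequality. By uniqueness in the Riesz representation theorem, $\theta$ carries $\mu|_{s(U)}$ to $\mu|_{r(U)}$. Thus $\mu(s(T))=\mu(r(T))$ for every Borel $T\subseteq U$.
\end{proof}

\subsection{The case of minimal groupoids}

In this subsection we prove Theorem~\ref{thm:C}. The following lemma shows that almost invariance is an open condition on the fiber.

\begin{lem}\label{lem:open}
Let $K$ be a control set and let $F\subseteq\CG_u$ be $(K,\eps)$-invariant. Then there are a compact $C\subseteq\CG$ and an open neighborhood $V$ of $u$ in $\GU$ such that $Cv$ is $(K,\eps)$-invariant for every $v\in V$.
\end{lem}

\begin{proof}
Choose $f\in C_c(\CG,[0,1])$ equal to $1$ on $F$ whose support $C$ misses the closed set $\CG_u\setminus F$. Then $Cu=F$, so the compact set $KC$ meets $\CG_u$ exactly in $KF$. Choose $g\in C_c(\CG,[0,1])$ equal to $1$ on $KC$ and to $0$ on the closed set $\CG_u\setminus KF$. Then $\lambda_u(f)=|F|$ and $\lambda_u(g)=|KF|$. By Lemma~\ref{lem:haar},
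\[
V=\{v\in\GU:\lambda_v(g)<(1+\eps)\lambda_v(f)\}
\]
is an open neighborhood of $u$. For $v\in V$ we have
\[
|KCv|\le\lambda_v(g)<(1+\eps)\lambda_v(f)\le(1+\eps)|Cv|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:minimal}
A minimal \'etale groupoid is fiberwise amenable if and only if it is ubiquitously fiberwise amenable.
\end{thm}

\begin{proof}
Ubiquity clearly implies fiberwise amenability. Conversely, let $\CG$ be fiberwise amenable, and fix a control set $K=K_0\cup\GU$ and $\eps>0$. Put
\[
\Omega=\{u\in\GU:\CG_u\text{ contains a }(K,\eps)\text{-invariant set}\}.
\]
Take any $(K,\eps)$-invariant set $F$. Since $|F|=\sum_u|Fu|$ and $|KF|=\sum_u|KFu|$, one of the pieces $Fu$ is $(K,\eps)$-invariant. So $\Omega$ is nonempty. It is invariant by right translation and open by Lemma~\ref{lem:open}. Minimality gives $\Omega=\GU$.

Cover the compact set $s(K_0)$ by finitely many neighborhoods $V_i$ from Lemma~\ref{lem:open}, with corresponding compact sets $C_i$, and let $B=\GU\cup\bigcup_iC_i$. If $u\in V_i$, then $Bu$ contains the $(K,\eps)$-invariant set $C_iu$. If $u\notin s(K_0)$, then $Ku=\{u\}$, so $\{u\}\subseteq Bu$ is $(K,\eps)$-invariant. Lemma~\ref{lem:restate} completes the proof.
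\end{proof}

\begin{rem}
The second paragraph does not use minimality. Hence any \'etale groupoid is ubiquitously fiberwise amenable as soon as each source fiber contains $(K,\eps)$-F\o lner sets for all compact $K$ and all $\eps>0$.
\end{rem}

\subsection{The F\o lner--paradoxical dichotomy}

In this subsection we prove Theorem~\ref{thm:D} in a form that allows noncompact unit spaces. To recover the statement in the introduction, replace the compact set $K$ by $K\cup\GU$, and note that control sets are compact when $\GU$ is.

\begin{thm}\label{thm:dichotomy}
Let $\CG$ be an \'etale groupoid.
\begin{enumerate}
\item Suppose $\CG$ is ubiquitously fiberwise amenable. For each control set $K$ and $\eps>0$, there is a control set $L$ such that each finite $M\subseteq\CG$ admits a finite $F$ with $M\subseteq F\subseteq LM$ and $|KF|\le(1+\eps)|F|$.
\item Suppose $\CG$ is not fiberwise amenable. For each control set $K$ and $n\in\N$, there is a control set $L$ such that, for each finite $M\subseteq\CG$, the set $LM$ contains $n|M|$ pairwise disjoint sets of the form $Kx$.
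\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:restate} and right translation, there is a control set $B$ such that $Bx$ contains a $(K,\eps/2)$-invariant set for every $x\in\CG$. Choose $m\ge1$ with
\[
(1+\eps)^m\ge 2N(K)N(B^{-1})/\eps,
\]
and put $L=BK^m$. Let $M$ be finite. If one of the sets $K^jM$ with $0\le j<m$ serves as $F$, we are done. Otherwise $|K^mM|\ge(1+\eps)^m|M|$.

Let $E$ be maximal among the subsets of the finite set $LM$ that satisfy
\begin{equation}\label{eq:max}
|KE|\le(1+\eps/2)|E|.
\end{equation}
This inequality holds for the empty set and is preserved by disjoint unions. For $x\in K^mM$, the set $Bx\subseteq LM$ has a nonempty subset satisfying \eqref{eq:max}, so $E$ meets $Bx$ by maximality. Hence $K^mM\subseteq B^{-1}E$, and \eqref{eq:count} gives
\[
(1+\eps)^m|M|\le N(B^{-1})|E|.
\]
By the choice of $m$, we get $N(K)|M|\le(\eps/2)|E|$. The set $F=M\cup E\subseteq LM$ therefore satisfies
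\[
|KF|\le N(K)|M|+(1+\eps/2)|E|\le(1+\eps)|E|\le(1+\eps)|F|.
\]

(2) By Lemma~\ref{lem:restate}, there are a control set $P$ and $\delta>0$ such that $|PA|\ge(1+\delta)|A|$ for all finite $A$. Choose $m$ with $(1+\delta)^m\ge nN(K^{-1}K)$, and put $L=KP^m$. Given a finite $M$, let $X\subseteq P^mM$ be maximal such that the sets $Kx$, $x\in X$, are pairwise disjoint. These sets lie in $LM$. By maximality, $Ky$ meets $KX$ for every $y\in P^mM$, so $P^mM\subseteq K^{-1}KX$. Hence
\[
(1+\delta)^m|M|\le|P^mM|\le N(K^{-1}K)|X|,
\]
which gives $|X|\ge n|M|$.
\end{proof}

\begin{cor}
A minimal \'etale groupoid satisfies exactly one of the two conclusions of Theorem~\ref{thm:dichotomy}. The first holds if and only if the groupoid is fiberwise amenable.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:minimal} and~\ref{thm:dichotomy}, the first conclusion holds in the fiberwise amenable case, and the second holds otherwise. The second, applied with $K=\GU$ and $n=2$, gives a control set $P$ with $|PA|\ge2|A|$ for all finite $A$. This rules out the first with $K=P$, $\eps=1/2$ and $M$ a singleton.
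\end{proof}

\end{document}
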